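# A Short Proof of the Exel–Lopes Theorem on KMS States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Exel and Lopes describing the KMS states for gauge actions on the C\*-algebra of an approximately proper equivalence relation. We also recover their existence at every temperature and their uniqueness in the thermodynamic model. The canonical conditional expectation is given at each finite level by an explicit finite average, and the KMS condition reduces to one linear identity. The coefficient algebra need not be commutative or separable.

**Contents**

1. Introduction
2. Approximately proper equivalence relations
3. Finite index
4. Gauge automorphisms
5. KMS states
6. Existence of KMS states
7. Thermodynamic formalism and uniqueness

## 1. Introduction

A decreasing sequence $\mathcal R$ of unital subalgebras of a C\*-algebra $A$ is called an *approximately proper equivalence relation*. From such a sequence, and compatible conditional expectations $\mathcal E$ onto its terms, Exel and Lopes [EL1] construct a C\*-algebra $C^*(\mathcal R,\mathcal E)$ and its *gauge actions*. For trace-like expectations of finite index, their main theorem identifies the KMS states with the states on $A$ fixed by certain operators $F_n$ [EL1: 7.4]. They deduce existence at every temperature [EL1: 8.2] and, assuming the conclusions of Ruelle's theorem, uniqueness in a thermodynamic model [EL1: 9.10]. We prove these three statements from the definitions, as (5.2), (6.1) and (7.4).

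Two steps account for the simplification. The first is the construction of the conditional expectation $G$ onto $A$. In [EL1] this rests on a faithful representation of $C^*(\mathcal R,\mathcal E)$, on the universal property of Watatani's basic construction, and on a positivity argument imported from [E: 8.4]. We write $G$ at each level in the form $x\mapsto\sum_j y_jxy_j^*$, with the $y_j$ in $C^*(\mathcal R,\mathcal E)$. A map of this form is automatically well defined and positive, so none of those three results is needed.

The second step concerns the KMS condition. The gauge action is inner on the $n$-th level, and we show that the KMS condition there is exactly $\psi=\psi\circ F_n\circ G$. Both directions of the theorem can be read from this identity. It replaces the induction in [EL1: 7.2] and the two-case computation in [EL1: 7.3].

The later account [EL2] retains both that induction and that computation. For commutative $A$ there is another route, through Renault's work. One identifies $C^*(\mathcal R,\mathcal E)$ with a groupoid algebra, describes its KMS states by quasi-invariant measures [Re1: II.5], and translates quasi-invariance into invariance under a sequence of expectations [Re2: Section 3]. The proof below needs none of these steps.

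Several ingredients are borrowed. The representations in (2.3) and the relations in (3.3) come from [EL1: Sections 3 and 6]. Quasi-bases, the index, and the dual expectation, which is what $G$ is at each level, are due to Watatani [Wa]. Producing expectations by averaging is a familiar device in index theory and for C\*-diagonals (compare [K]). Twisting a trace into a KMS state for an inner action is classical (see [PS]), and (5.1) is an elementary instance of induction of traces (see [LN: Section 1]). Section 6 shortens the compactness argument of [EL1: 8.2]. The proof of (7.4) is a variant of the standard uniqueness argument for Gibbs measures found in [BD] and [Re2: Section 3]. We prove what we use from these sources, relying otherwise only on textbook facts about C\*-algebras, Hilbert modules and the definition of a KMS state.

## 2. Approximately proper equivalence relations

Fix a unital C\*-algebra $A$ and C\*-subalgebras $A=\mathcal R_0\supseteq\mathcal R_1\supseteq\cdots$ containing its unit. Fix also faithful conditional expectations $E_n$ from $A$ onto $\mathcal R_n$ with $E_{n+1}E_n=E_{n+1}$. For $n\le m$ we have $E_m=E_mE_n$, and hence

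$$E_m\big(E_n(a)b\big)=E_m\big(E_n(a)E_n(b)\big)=E_m\big(aE_n(b)\big),\qquad a,b\in A. \tag{2.1}$$

The following is the construction of [EL1: 2.3–2.7].

**2.2. Definition.** Let $\mathcal T$ be the universal unital C\*-algebra generated by a unital image of $A$ and projections $\hat e_0,\hat e_1,\dots$ with

$$\hat e_0=1,\qquad \hat e_{n+1}\hat e_n=\hat e_{n+1},\qquad \hat e_na\hat e_n=E_n(a)\hat e_n\quad(a\in A).$$

Let $\hat{\mathcal K}_n$ be the closed span of $A\hat e_nA$. An element $k\in\hat{\mathcal K}_0+\dots+\hat{\mathcal K}_n$ is *$n$-redundant* if $k\hat{\mathcal K}_n=0$, or equivalently if $kA\hat e_n=0$. The algebra $C^*(\mathcal R,\mathcal E)$ is the quotient of $\mathcal T$ by the closed ideal generated by all redundant elements. We write $e_n$ for the image of $\hat e_n$.

The third relation and its adjoint show that $e_n$ commutes with $\mathcal R_n$. We use representations only for the following fact.

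**2.3. Proposition.** *The natural map $A\to C^*(\mathcal R,\mathcal E)$ is injective.*

*Proof.* Let $M_m$ be the Hilbert $\mathcal R_m$-module completion of $A$ for the inner product $E_m(a^*b)$. Left multiplication represents $A$ faithfully on $M_m$. For $n\le m$, the map $E_n$ is a symmetric idempotent by (2.1), so it extends to a projection on $M_m$. Send $\hat e_n$ to this projection for $n\le m$, and to $0$ for $n>m$. The relations in (2.2) hold, so we obtain a representation $\pi_m$ of $\mathcal T$ which is isometric on $A$.

If $k$ is $n$-redundant and $m\ge n$, then

$$\pi_m(k)\,a=\pi_m(ka\hat e_n)\,1=0,\qquad a\in A\subseteq M_m,$$

so $\pi_m(k)=0$. The closed ideal $\{x\in\mathcal T:\|\pi_m(x)\|\to0\}$ therefore contains every redundant element and no nonzero element of $A$. ∎

We henceforth regard $A$ as a subalgebra of $C^*(\mathcal R,\mathcal E)$.

## 3. Finite index

A *quasi-basis* for a conditional expectation $E$ is a finite family $U$ in its domain such that $a=\sum_{u\in U}uE(u^*a)$ for all $a$ in that domain. If one exists, $E$ is *of index-finite type*. In Sections 3–6 we work under the hypotheses of [EL1: 7.4]: every $E_n$ is of index-finite type, and

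$$E_n(ab)=E_n(ba),\qquad a,b\in A,\ n\ge1. \tag{3.1}$$

We do not require (3.1) for $n=0$, where it would force $A$ to be commutative.

**3.2. Proposition.**

(i) *$\mathcal R_1$ is central in $A$. In particular the center of every $\mathcal R_n$ is central in $A$.*

(ii) *The restriction of $E_{n+1}$ to $\mathcal R_n$ has a quasi-basis $S_n$.*

(iii) *Its index $\lambda_n=\sum_{s\in S_n}ss^*$ is invertible, central in $\mathcal R_n$, and independent of $S_n$.*

*Proof.* (i) Let $r\in\mathcal R_1$, $a\in A$ and $c=ra-ar$. By (3.1),

$$E_1(c^*c)=E_1(ac^*)r-E_1(c^*a)r=0,$$

so $c=0$.

(ii) Expand $r\in\mathcal R_n$ in a quasi-basis $U$ for $E_{n+1}$ and apply $E_n$. By (2.1) the result is $r=\sum_u E_n(u)E_{n+1}(E_n(u)^*r)$.

(iii) For quasi-bases $S,S'$ of the restriction, and $r\in\mathcal R_n$,

$$\sum_{w\in S'}rww^*=\sum_{s\in S,\,w\in S'}sE_{n+1}(s^*rw)w^*=\sum_{s\in S}ss^*r.$$

This gives independence and centrality. The identity $1=\sum_s sE_{n+1}(s^*)$ says that the row matrix $(s)_{s\in S}$ has a right inverse, so $\sum_s ss^*$ is invertible. ∎

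A *potential* is a sequence $z=(z_n)_{n\ge0}$ with $z_n$ in the center of $\mathcal R_n$. An example is $\lambda=(\lambda_n)$. We put $z^{[n]}=z_0\cdots z_{n-1}$, with $z^{[0]}=1$, and write $z^{-[n]}$ for its inverse when there is one. All these elements are central in $A$.

Let $K_n$ be the linear span of $Ae_nA$, without closure. It is a \*-algebra, since

$$(ae_nb)(ce_nd)=aE_n(bc)e_nd.$$

Let $U_n$ be the family of products $s_0s_1\cdots s_{n-1}$, indexed by $S_0\times\dots\times S_{n-1}$, with $U_0=\{1\}$.

**3.3. Proposition.**

(i) *$e_n=\sum_{s\in S_n}se_{n+1}s^*$. Hence $A=K_0\subseteq K_1\subseteq\cdots$, and the union is dense in $C^*(\mathcal R,\mathcal E)$.*

(ii) *$U_n$ is a quasi-basis for $E_n$, and*

$$\sum_{u\in U_n}ue_nu^*=1,\qquad \sum_{u\in U_n}uu^*=\lambda^{[n]}.$$

*Proof.* Expanding $E_n(a)$ in $S_n$ and using (2.1), we get

$$E_n(a)=\sum_{s\in S_n}sE_{n+1}(s^*a),\qquad a\in A. \tag{$\dagger$}$$

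Since $\hat e_na\hat e_{n+1}=E_n(a)\hat e_{n+1}$, it follows that $\hat e_n-\sum_s s\hat e_{n+1}s^*$ is $(n+1)$-redundant. This proves (i). The three assertions of (ii) are trivial for $n=0$. They pass from $n$ to $n+1$ by $(\dagger)$, by (i), and by the centrality of $\lambda_n$, respectively. ∎

We can now construct $G$. When $A$ is commutative, (3.3.ii) gives $\sum_u u(ae_nb)u^*=ab$, so it suffices to normalize the map $x\mapsto\sum_u uxu^*$. In general we replace $u$ by an element which acts on $Ae_n$ as right multiplication by $u$.

**3.4. Proposition.** *There is a unique conditional expectation $G$ from $C^*(\mathcal R,\mathcal E)$ onto $A$ such that*

$$G(ae_nb)=\lambda^{-[n]}ab,\qquad a,b\in A,\ n\ge0.$$

*Proof.* For $n\ge1$ and $u\in U_n$, put $v_u=\sum_{w\in U_n}wue_nw^*$. The values of $E_n$ are central in $A$, so

$$v_u\,ae_n=\sum_w wuE_n(w^*a)e_n=aue_n.$$

Writing $ae_nb=(ae_n)(b^*e_n)^*$, we obtain

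$$\sum_u v_u(ae_nb)v_u^*=\sum_u aue_nu^*b=ab.$$

Define a completely positive map on all of $C^*(\mathcal R,\mathcal E)$ by

$$G_n(x)=(\lambda^{[n]})^{-1/2}\Big(\sum_{u\in U_n}v_uxv_u^*\Big)(\lambda^{[n]})^{-1/2}.$$

Then $G_n(ae_nb)=\lambda^{-[n]}ab$. By (3.3.ii), $G_n(1)=\sum_uG_n(ue_nu^*)=1$, so $G_n$ is contractive. By (3.3.i),

$$G_{n+1}(ae_nb)=\sum_{s\in S_n}\lambda^{-[n+1]}ass^*b=\lambda^{-[n]}ab,$$

so $G_{n+1}=G_n$ on $K_n$. The contractions $G_n$ therefore converge pointwise to a unital positive map $G$ satisfying the stated formula. By density, that formula determines $G$ and shows it to be an $A$-bimodule projection onto $A$. ∎

This is the expectation of [EL1: 6.5], which is specified by the same values $G(e_n)=\lambda^{-[n]}$.

## 4. Gauge automorphisms

Fix $\beta>0$ and a *strictly positive* potential $h$, meaning that each $h_n$ is positive and invertible. For $\zeta\in\mathbf C$ write $h^{\zeta[n]}=h_0^\zeta\cdots h_{n-1}^\zeta$.

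The element $h_n$ commutes with $A$ and with $e_n$, hence with $K_n$. So the formulas

$$\sigma_t(x)=h^{it[n]}\,x\,h^{-it[n]},\qquad x\in K_n,\ t\in\mathbf R, \tag{4.1}$$

are consistent as $n$ varies. They define isometric \*-automorphisms of $\bigcup_nK_n$, which extend to a strongly continuous one-parameter group $\sigma$ on $C^*(\mathcal R,\mathcal E)$. This group fixes $A$ and sends $e_n$ to $h^{it[n]}e_nh^{-it[n]}$, so it is the *gauge action* of [EL1: 5.5].

A state $\psi$ is a *$(\sigma,\beta)$-KMS state* if $\psi(x\sigma_{i\beta}(y))=\psi(yx)$ for all $x,y$ in a dense $\sigma$-invariant \*-subalgebra of entire analytic elements. The choice of subalgebra is immaterial [BR: 5.3.1, 5.3.7], and by (4.1) we may take $\bigcup_nK_n$. A linear functional $\theta$ is called *tracial* if $\theta(xy)=\theta(yx)$ for all $x,y$.

**4.2. Proposition.** *A state $\psi$ is a $(\sigma,\beta)$-KMS state if and only if, for every $n\ge1$, the functional $x\mapsto\psi(xh^{\beta[n]})$ is tracial on $K_n$.*

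*Proof.* Put $g=h^{\beta[n]}$, an invertible element of $K_n$. On $K_n$ the KMS condition reads $\psi(xg^{-1}yg)=\psi(yx)$. Substituting $xg$ for $x$ turns it into $\psi(xyg)=\psi(yxg)$. ∎

## 5. KMS states

It remains to recognize the tracial functionals on $K_n$.

**5.1. Lemma.** *Let $n\ge1$. A linear functional $\theta$ on $K_n$ is tracial if and only if*

$$\theta(ae_nb)=\theta\big(\lambda^{-[n]}E_n(ab)\big),\qquad a,b\in A.$$

*Proof.* If $\theta$ is tracial then, by (3.1), for all $a,b\in A$,

$$\theta(ae_nb)=\theta(e_nbae_n)=\theta\big(E_n(ab)e_n\big). \tag{$\dagger$}$$

Put $r=E_n(ab)$. Using (3.3.ii), and applying $(\dagger)$ to each summand, we find

$$\theta(\lambda^{-[n]}r)=\sum_{u\in U_n}\theta(\lambda^{-[n]}ru\,e_nu^*)=\sum_{u\in U_n}\theta\big(E_n(\lambda^{-[n]}ruu^*)e_n\big)=\theta(re_n)=\theta(ae_nb).$$

Conversely, the stated identity, together with (3.1) and (3.2.i), gives

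$$\theta\big((ae_nb)(ce_nd)\big)=\theta\big(aE_n(bc)e_nd\big)=\theta\big(\lambda^{-[n]}E_n(bc)E_n(da)\big).$$

The last expression is unchanged when $(a,b)$ and $(c,d)$ are interchanged. ∎

The main theorem follows.

**5.2. Theorem.** ([EL1: 7.4]) *Let $A$, $\mathcal R$ and $\mathcal E$ be as in Section 2, with the $E_n$ of index-finite type and satisfying (3.1). Let $\sigma$ be the gauge action of a strictly positive potential $h$, and let $\beta>0$. Put*

$$\Lambda_n=h_n^{-\beta}\lambda_n,\qquad F_n(a)=\Lambda^{-[n]}E_n(\Lambda^{[n]}a)\quad(a\in A).$$

*Then $\psi\mapsto\psi|_A$ is a bijection from the $(\sigma,\beta)$-KMS states on $C^*(\mathcal R,\mathcal E)$ onto the states $\phi$ on $A$ such that*

$$\phi=\phi\circ F_n\quad\text{for all }n\ge0. \tag{5.3}$$

*Its inverse is $\phi\mapsto\phi\circ G$.*

*Proof.* Let $\psi$ be a state and $n\ge1$. Apply (5.1) to $\theta(x)=\psi(xh^{\beta[n]})$, with $bh^{-\beta[n]}$ in place of $b$. We see that $\theta$ is tracial on $K_n$ exactly when, for all $a,b\in A$,

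$$\psi(ae_nb)=\psi\big(\lambda^{-[n]}E_n(abh^{-\beta[n]})h^{\beta[n]}\big).$$

The right side is $\psi\big(F_n(\lambda^{-[n]}ab)\big)$. So by (3.4) and (4.2), $\psi$ is a KMS state if and only if

$$\psi=\psi\circ F_n\circ G\quad\text{on }K_n,\text{ for every }n\ge1. \tag{$\ddagger$}$$

Suppose $(\ddagger)$ holds and put $\phi=\psi|_A$. Restricting $(\ddagger)$ to $A$ gives (5.3), the case $n=0$ being trivial. Then $(\ddagger)$ says that $\psi=\phi\circ G$ on every $K_n$, hence everywhere.

Conversely, if a state $\phi$ satisfies (5.3), then $\phi\circ G$ is a state which extends $\phi$ and satisfies $(\ddagger)$. ∎

## 6. Existence of KMS states

Any finite number of the equations (5.3) can be solved explicitly, and compactness then gives a solution of all of them.

**6.1. Theorem.** ([EL1: 8.2]) *Under the hypotheses of (5.2), a $(\sigma,\beta)$-KMS state exists for every $\beta>0$.*

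*Proof.* Choose any state $\omega$ on $A$. Since $\Lambda^{[m]}$ is central, positive and invertible,

$$\phi_m(a)=\frac{\omega\big(E_m(\Lambda^{[m]}a)\big)}{\omega\big(E_m(\Lambda^{[m]})\big)}$$

defines a state on $A$. For $n\le m$ the element $r=\Lambda^{[m]}\Lambda^{-[n]}$ lies in $\mathcal R_n$, so (2.1) gives

$$E_m\big(\Lambda^{[m]}F_n(a)\big)=E_m\big(rE_n(\Lambda^{[n]}a)\big)=E_m(\Lambda^{[m]}a).$$

Thus $\phi_m\circ F_n=\phi_m$ whenever $m\ge n$. Any weak\* cluster point of $(\phi_m)$ satisfies (5.3), and (5.2) applies. ∎

## 7. Thermodynamic formalism and uniqueness

Let $T$ be a local homeomorphism of a compact metric space $X$. Put $A=C(X)$ and $\alpha(f)=f\circ T$. Each continuous function $q>0$ on $X$ defines a positive operator on $C(X)$, the Ruelle operator

$$(\mathcal L_qf)(x)=\sum_{T(z)=x}q(z)f(z),$$

which satisfies

$$\mathcal L_q\big(f\alpha(g)\big)=\mathcal L_q(f)\,g. \tag{7.1}$$

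Fix a continuous $p>0$ with $\mathcal L_p1=1$. By (7.1), $\mathcal L_p\alpha$ is the identity. The maps $E_n=\alpha^n\mathcal L_p^n$ are therefore conditional expectations onto $\mathcal R_n=\alpha^n(C(X))$, the algebra of continuous functions constant on the fibers of $T^n$. They are faithful and satisfy $E_{n+1}E_n=E_{n+1}$, and (3.1) holds by commutativity.

Fix also a continuous $H>0$ and $\beta>0$. Let $\sigma$ be the gauge action of the potential $h_n=\alpha^n(H)$, and write $L=\mathcal L_{H^{-\beta}}$. The next computation, which follows [EL1: 9.5, 9.8], places this model in the setting of (5.2).

**7.2. Proposition.** *Every $E_n$ is of index-finite type, $\lambda_n=\alpha^n(1/p)$, and*

$$F_n(f)=\Lambda^{-[n]}\alpha^n(L^nf),\qquad f\in C(X).$$

*Proof.* Take a finite partition of unity $(\chi_i)$ such that $T$ is injective on each support, and put $s_i=(\chi_i/p)^{1/2}$. Then $s_iE_1(s_if)=\chi_if$, so $(s_i)$ is a quasi-basis for $E_1$, with $\sum_i s_i^2=1/p$. Since $E_{n+1}\alpha^n=\alpha^nE_1$, the family $S_n=(\alpha^n(s_i))_i$ is a quasi-basis for $E_{n+1}|_{\mathcal R_n}$, and $\lambda_n=\alpha^n(1/p)$. As in (3.3), the products $U_n$ form a quasi-basis for $E_n$.

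Finally, $Lf=\mathcal L_p(\Lambda_0f)$ and $\Lambda^{[n+1]}=\Lambda_0\,\alpha(\Lambda^{[n]})$. By (7.1) and induction, $L^nf=\mathcal L_p^n(\Lambda^{[n]}f)$, which gives the formula for $F_n$. ∎

The uniqueness theorem of [EL1] takes as a hypothesis the conclusions of the Ruelle–Perron–Frobenius theorem, listed in [EL1: 9.6]. We need only one of them: there are a number $c>0$, a continuous function $k>0$ and a probability measure $\nu$ on $X$ such that

$$c^{-n}L^nf\longrightarrow\nu(f)\,k\quad\text{uniformly, for every }f\in C(X). \tag{7.3}$$

Here $\nu(f)=\int f\,d\nu$, and $\nu$ is called the *Gibbs state* of $H^{-\beta}$.

**7.4. Theorem.** ([EL1: 9.9, 9.10]) *Let $X$, $T$, $p$, $H$ and $\beta$ be as above, and assume (7.3). Then $\nu\circ G$ is a $(\sigma,\beta)$-KMS state on $C^*(\mathcal R,\mathcal E)$, and it is the only one.*

*Proof.* By (5.2) and (6.1), it suffices to show that any state $\phi$ satisfying (5.3) equals $\nu$.

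Let $g\in C(X)$ be real with $\nu(g)>0$. By (7.3), $L^ng\ge0$ for large $n$. Then $F_n(g)\ge0$ by (7.2), and so

$$\phi(g)=\phi(F_n(g))\ge0.$$

For real $f\in C(X)$ and $\varepsilon>0$, apply this to $g=\varepsilon\pm(f-\nu(f))$. We get $|\phi(f)-\nu(f)|\le\varepsilon$, and hence $\phi=\nu$. ∎

## References

[BD] G. Brown and A. H. Dooley, "Odometer actions on G-measures", *Ergodic Theory Dynam. Systems* **11** (1991), 279–307.

[BR] O. Bratteli and D. W. Robinson, "Operator Algebras and Quantum Statistical Mechanics II", Springer, 1981.

[E] R. Exel, "Crossed-products by finite index endomorphisms and KMS states", *J. Funct. Anal.* **199** (2003), 153–188; arXiv:math/0105195.

[EL1] R. Exel and A. Lopes, "C\*-algebras, approximately proper equivalence relations, and thermodynamic formalism", *Ergodic Theory Dynam. Systems* **24** (2004), 1051–1082. Statement numbers refer to arXiv:math/0206074.

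[EL2] R. Exel and A. Lopes, "C\*-algebras and thermodynamic formalism", *São Paulo J. Math. Sci.* **2** (2008), 285–307; updated version, arXiv:0705.4060.

[K] A. Kumjian, "On C\*-diagonals", *Canad. J. Math.* **38** (1986), 969–1008.

[LN] M. Laca and S. Neshveyev, "KMS states of quasi-free dynamics on Pimsner algebras", *J. Funct. Anal.* **211** (2004), 457–482; arXiv:math/0304435.

[PS] R. T. Powers and S. Sakai, "Existence of ground states and KMS states for approximately inner dynamics", *Comm. Math. Phys.* **39** (1975), 273–288.

[Re1] J. Renault, "A Groupoid Approach to C\*-algebras", Lecture Notes in Mathematics 793, Springer, 1980.

[Re2] J. Renault, "The Radon–Nikodym problem for approximately proper equivalence relations", *Ergodic Theory Dynam. Systems* **25** (2005), 1643–1672; arXiv:math/0211369.

[Wa] Y. Watatani, "Index for C\*-subalgebras", *Mem. Amer. Math. Soc.* **83** (1990), no. 424.
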